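\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ham}{\mathbf{H}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\wk}[1]{{:}#1{:}}

\begin{document}
\title{The Markov property of local functionals of the free field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Euclidean free field is the basic example of a Markov random distribution. We ask which of its local functionals are again Markov. For the massive field in any dimension $d\geq2$, we classify the Euclidean covariant families of local sub-$\sigma$-fields that are Markov across hyperplanes. Unless opposite half-spaces are independent, such a family determines the free field, possibly up to a global sign. If it is generated by a square integrable local field, it determines the sign as well. In the plane, a Wick polynomial $\wk{P(\phi)}$ is Markov if and only if the graph of $P$ has no vertical axis of symmetry. The Wick square in dimensions two and three, and hence the occupation field of a Brownian loop soup of half-integer intensity, fails to be Markov for every ball.
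\end{abstract}

\section{Introduction}

A random distribution $\Psi$ is called Markov for an open set $U$ if
\begin{equation}\label{e:markov}
\G(U)\text{ and }\G(U')\text{ are conditionally independent given }\G(\partial U).
\end{equation}
Here $U'$ is the complement of $\overline U$, the $\sigma$-field $\G(U)$ is generated by $\Psi$ in $U$, and $\G(\partial U)$ contains what can be observed in every neighborhood of the boundary. Nelson \cite{Ne} proved (\ref{e:markov}) for the free field $\phi$. This property is at the basis of his approach to quantum field theory (see \cite{Si}) and of the theory of local sets and level lines.

The simplest non-Gaussian fields built from $\phi$ are its local functionals, such as Wick polynomials (see \cite{DM}, \cite{DK}, \cite{Si}). They inherit Euclidean invariance and reflection positivity. They need not inherit (\ref{e:markov}), because the $\sigma$-field on which one conditions shrinks together with the other two. For exponentials of the planar field, the question is addressed by the reconstruction theorems of \cite{BSS} and \cite{AJ}. The Wick square is the occupation field of a loop soup \cite{LJ1}. Markov properties are known for loop soups when one also records how the loops cross the boundary (\cite{We}, \cite{LJ2}), and Le Jan \cite{LJ3} recently showed that the Brownian occupation field in a strip is reflection positive only at half-integer intensities. We have not found the Markov property itself decided in the literature for the continuum Wick square or cube, nor a conjecture on the general case.

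Our aim is to answer the question for arbitrary covariant local functionals. We show that the massive free field is rigid. If a local functional is Markov, and not for the trivial reason that opposite half-spaces are independent, then it determines $\phi$ up to a global sign in every slab. No moment condition is needed. For a square integrable local field, the sign is determined too. Thus local nonlinear maps yield no new Markov field, apart from re-encodings of $\phi$ and the trivial case. For Wick polynomials in the plane we obtain an explicit criterion. For instance $\wk{\phi^3}$ is Markov for all open sets, while $\wk{\phi^4}$ is not Markov for any disc.

The closest results that we know of concern operator algebras in Minkowski space. Langerholc and Schroer \cite{LS} studied the algebras generated by Wick polynomials, and Carpi and Conti \cite{CC} proved that Haag-dual subsystems of free fields in four dimensions come from compact symmetry groups. Our proofs do not use these results. The probabilistic problem also has a feature of its own: the even functionals of $\phi$ form a Markov family, but no square integrable local field generates them.

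The main tool is the product formula for Wiener chaos. A product has high degree, but its component of lowest order can be isolated by a change of scale. This is the effect that makes the quadratic variation of a Hermite process of any order $q\geq2$ asymptotically Rosenblatt \cite{CTV}, and the covariation of two dependent Hermite processes of consecutive orders asymptotically Gaussian \cite{CRTT}. We use the reduction to order two in Proposition~\ref{p:second}, and the reduction to order one in Theorem~\ref{t:poly}.

Section~\ref{s:prel} fixes the notation. Section~\ref{s:main} states the rigidity theorem and treats Wick squares. Local fields and Wick polynomials are classified in Section~\ref{s:fields}, with examples. The rigidity theorem is proved in Section~\ref{s:proof}, and three lemmas are postponed to Section~\ref{s:lemmas}. Appendix~\ref{s:app} recalls the chaos expansion of the time-zero field.

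\section{Preliminaries}\label{s:prel}

Let $D\subset\R^d$ be a domain and $m\geq0$. Suppose that $\mathcal L=-\Delta+m^2$, with Dirichlet conditions, has a Green function $C$ in $D$. The free field $\phi$ is the centered Gaussian random distribution with covariance $C$. It extends to the space $H^{-1}$ of distributions $f$ of finite energy $\langle f,Cf\rangle$.

All $\sigma$-fields are completed. For $U$ open, $\F(U)$ is generated by $\phi(f)$, $f\in C_c^\infty(U)$. Given any increasing family $\G$ of $\sigma$-fields indexed by open sets, and a closed set $K$, we put
\[
\G(K)=\bigcap_{\varepsilon>0}\G(K^\varepsilon),
\]
where $K^\varepsilon$ is the open $\varepsilon$-neighborhood of $K$. We use Nelson's theorem in the following form (\cite{Ne}, \cite{Si}).
\begin{itemize}
\item $\F(K)$ is generated by the $\phi(f)$ with $f\in H^{-1}$ supported in $K$.
\item On $D\setminus K$ one has $\phi=h+\phi^K$, where $h=\E[\phi\,|\,\F(K)]$ solves $\mathcal Lh=0$, and $\phi^K$ is a free field in $D\setminus K$ independent of $\F(K)$.
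\end{itemize}
In particular $\F$ satisfies (\ref{e:markov}) for every open set.

The Wick power $\wk{\phi^n}(f)$ is the element of the $n$th chaos with kernel $\int f(x)\delta_x^{\otimes n}\rmd x$. It exists for all $n$ if $d=2$, and for $n\leq2$ if $d=3$. By linearity one defines $\wk{P(\phi)}$ for a polynomial $P$.

A random variable is called even or odd according to its behavior under $\phi\mapsto-\phi$. The even events of $\F(U)$ form a $\sigma$-field $\F^\ev(U)$, generated by the products $\phi(f)\phi(g)$ with $f,g\in C_c^\infty(U)$. A \emph{slab} is the open region between two parallel hyperplanes.

\section{Main results}\label{s:main}

\subsection{Main assumptions}
Except in Section~\ref{s:square} and Lemma~\ref{l:dynkin}, we take
\[
D=\R^d,\qquad d\geq2,\qquad m>0 .
\]
The isometries of $\R^d$ then act on random variables and preserve the probability. A \emph{local factor} is an increasing family of $\sigma$-fields $\G(U)$, $U$ open, such that:
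\begin{enumerate}
\item[(A1)] $\G(U)\subset\F(U)$;
\item[(A2)] $\G(U)$ is generated by the $\G(V)$ with $V$ bounded and $\overline V\subset U$;
\item[(A3)] every isometry $g$ maps $\G(U)$ onto $\G(gU)$.
\end{enumerate}
Any covariant observable that is computed locally from $\phi$ generates a local factor, whether it is a distribution, a measure or a random set.

\subsection{Rigidity of Markov factors}

\begin{theorem}\label{t:rigid}
A local factor $\G$ is Markov for half-spaces if and only if one of the following holds.
\begin{enumerate}
\item[(a)] The $\sigma$-fields of opposite open half-spaces are independent.
\item[(b)] $\G(S)=\F^\ev(S)$ for every slab $S$.
\item[(c)] $\G(S)=\F(S)$ for every slab $S$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{s:proof}.

\begin{remark}
The three cases occur. Case (a) holds for the factor generated by $\mathcal L\phi$, whose covariance is a differential operator. Cases (b) and (c) hold for $\F^\ev$ and $\F$. The proof uses the mass gap to separate the chaoses, and we make no claim about general local factors when $m=0$.
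\end{remark}

\subsection{Wick squares}\label{s:square}
Here $d\in\{2,3\}$, and $D$ and $m\geq0$ are as in Section~\ref{s:prel}. Let $\phi=(\phi_1,\dots,\phi_N)$ consist of independent free fields, let $a\in\R^N$, and put
\begin{equation}\label{e:square}
\psi=\phi-a,\qquad \Psi=\wk{|\psi|^2}=\sum_{i=1}^N\big(\wk{\phi_i^2}-2a_i\phi_i+a_i^2\big).
\end{equation}
We call an open set $U\subset D$ \emph{admissible} if, near at least one point of $\partial U\cap D$ and in suitable coordinates, it is the region above a Lipschitz graph.

\begin{theorem}\label{t:square}
The field $\Psi$ in (\ref{e:square}) is not Markov for any admissible set.
\end{theorem}

\begin{proof}
Let $\G$ be generated by $\Psi$, and suppose that (\ref{e:markov}) holds. Write $J$ and $Q$ for the conditional expectations given $\F(\partial U)$ and $\G(\partial U)$, so that $QJ=Q$. For real $F\in L^2(\G(U))$ and $F'\in L^2(\G(U'))$, Nelson's theorem and (\ref{e:markov}) give
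\[
\E[JF\cdot JF']=\E[FF']=\E[QJF\cdot QJF'].
\]
Let $\mathcal M$ and $\mathcal M'$ be the closures of $JL^2(\G(U))$ and $JL^2(\G(U'))$. If $X\in\mathcal M\cap\mathcal M'$, we obtain $\|X\|_2=\|QX\|_2$. Hence
\begin{equation}\label{e:inter}
\text{every element of $\mathcal M\cap\mathcal M'$ is measurable with respect to $\Psi$.}
\end{equation}

Let $V\subset U$ be the connected region above the graph in a small cylinder. Decompose $\phi=h+\phi^{\partial U}$, let $G$ be the Green function of $D\setminus\partial U$, and put
\[
u=h-a,\qquad q(x)=|u(x)|^2-\E|h(x)|^2 .
\]
Since $\mathcal Lh=0$, the maps $u$ and $q$ are real analytic on $V$ with values in every $L^p$, $p<\infty$. On $V$ we have $\Psi=q+2u\cdot\phi^{\partial U}+\wk{|\phi^{\partial U}|^2}$. Therefore, as distributions on $V\times V$,
\[
J[\Psi(x)\Psi(y)]=q(x)q(y)+4G(x,y)\,u(x)\cdot u(y)+2N\,G(x,y)^2 .
\]
Let $Y\in L^2$ be orthogonal to $\mathcal M$. Then $\E Y=0$, and
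\begin{equation}\label{e:ab}
\E[Yq(x)q(y)]+4G(x,y)\,b(x,y)=0\quad(x\neq y),\qquad b(x,y)=\E[Yu(x)\cdot u(y)].
\end{equation}
Fix $y\in V$ and a unit vector $e$. Near $t=0$, the function $G(y+te,y)$ equals $\alpha(t)\log|t|+\beta(t)$ if $d=2$, and $\alpha(t)/|t|+\beta(t)$ if $d=3$, with $\alpha,\beta$ analytic and $\alpha(0)\neq0$. By (\ref{e:ab}), the product of $b(y+te,y)$ with $\log|t|$, respectively with $1/|t|$, extends analytically to $t=0$. This is impossible if $t\mapsto b(y+te,y)$ has a zero of finite order, or no zero, at $t=0$. Thus $b(\cdot,y)$ vanishes to infinite order at $y$, and $b=0$ on $V\times V$. We conclude that
\[
u(f)\cdot u(g)\in\mathcal M\qquad\text{for }f,g\in C_c^\infty(V).
\]

Let $\mu$ and $\mu'$ be the surface measures of two disjoint small compact patches of the graph. They belong to $H^{-1}$. Shifting $\mu$ slightly into $V$ and mollifying, we get $f_n\in C_c^\infty(V)$ with the same mass as $\mu$ and with $f_n\to\mu$ in $H^{-1}$. Then $u(f_n)=J\psi(f_n)\to\psi(\mu)$ in $L^4$. Doing the same for $\mu'$ shows that $X=\psi(\mu)\cdot\psi(\mu')$ belongs to $\mathcal M$. The same argument below the graph gives $X\in\mathcal M'$. By (\ref{e:inter}), $X$ is measurable with respect to $\Psi$, which contradicts Lemma~\ref{l:dynkin}.
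\end{proof}

\begin{example}
For $a=0$, the field $\Psi$ has, up to a constant factor, the law of the centered occupation field of the Brownian loop soup of intensity $N/2$ \cite{LJ1}. This field is therefore not Markov for any ball whose closure lies in $D$. This applies to the critical loop soup in a planar domain and to the loop soup of intensity $1/2$ in $\R^3$. In particular, the boundary data used in the Markov property of \cite{We} cannot be replaced by the germ of the occupation field.
\end{example}

\section{Markov property of local fields}\label{s:fields}

\subsection{Square integrable fields}
A \emph{local field} is a continuous linear map $\Psi$ from $C_c^\infty(\R^d)$ to real $L^2$ that commutes with isometries, and such that $\Psi(f)$ is $\F(U)$-measurable when $f\in C_c^\infty(U)$. It generates a local factor.

\begin{theorem}\label{t:field}
A local field is Markov for half-spaces if and only if its restrictions to opposite open half-spaces are independent, or it generates $\F(S)$ in every slab $S$.
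\end{theorem}

\begin{proof}
We have to exclude case (b) of Theorem~\ref{t:rigid}. In that case every $\Psi(f)$ is even, and every product $\phi(f)\phi(g)$ is measurable with respect to $\Psi$. By Lemma~\ref{l:structure},
\[
\Psi(f)=\sum_{n\text{ even}}\wk{\phi^n}(D_nf),
\]
where the $D_n$ are differential operators. If $d\geq4$, only $n=0$ appears, which is absurd. If $d=3$, only $n=0$ and $n=2$ appear. If $d=2$, every even Wick power is measurable with respect to $\wk{\phi^2}$, by Lemma~\ref{l:product} with $k=0$. So for $d\leq3$ the products $\phi(f)\phi(g)$ are measurable with respect to $\wk{\phi^2}$, contrary to Lemma~\ref{l:dynkin}.
\end{proof}

\begin{example}
Let $d=2$ and let $\Psi=\sum_{n\text{ even}}c_n\wk{\phi^n}$ be a non-constant local field, for example $\wk{\cos\beta\phi}$ or $\wk{\cosh\beta\phi}$ with $0<\beta^2<4\pi$. Its covariance $\sum_{n\geq2} n!\,c_n^2C^n$ is strictly positive, and an even field cannot generate $\F(S)$. Hence $\Psi$ is not Markov for half-planes.
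\end{example}

\begin{remark}
The factor $\F^\ev$ is Markov for half-spaces, while the Wick square is not. So the obstruction is not the loss of one global sign. It is the loss of relative signs, expressed by Lemma~\ref{l:dynkin}.
\end{remark}

\subsection{Wick polynomials in the plane}
We say that a polynomial $P$ is \emph{symmetric} if $P(a+x)=P(a-x)$ for some $a\in\R$ and all $x$.

\begin{theorem}\label{t:poly}
Let $d=2$ and let $P$ be a non-constant real polynomial.
\begin{enumerate}
\item If $P$ is not symmetric, then $\wk{P(\phi)}$ generates $\F(U)$ in every open set $U$. It is Markov for every open set.
\item If $P$ is symmetric about $a$, then $\wk{P(\phi)}$ and $\wk{(\phi-a)^2}$ generate the same $\sigma$-field in every open set. It is not Markov for any admissible set.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\G$ be generated by $\wk{P(\phi)}$, and let $\mathcal R$ be the space of polynomials attached to $\G$ in Lemma~\ref{l:product}. It contains $1$ and $P$, and it is stable under $(R_1,R_2)\mapsto R_1^{(k)}R_2^{(k)}$ for every $k\geq0$.

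Let $n=\deg P$, and let $a$ be the root of the linear polynomial $P^{(n-1)}$. Taking $R_1=R_2=P$ and $k=n-1$ shows that $(x-a)^2\in\mathcal R$. Taking $k=0$, we see that $\mathcal R$ contains all polynomials in $(x-a)^2$.

If $P$ is symmetric, its center is $a$, and $P$ is a polynomial in $(x-a)^2$. Lemma~\ref{l:product}, applied to the factor generated by $\wk{(\phi-a)^2}$, gives the reverse inclusion of $\sigma$-fields. Part (2) now follows from Theorem~\ref{t:square}.

If $P$ is not symmetric, its odd part $R_1$ about $a$ is nonzero and belongs to $\mathcal R$. Let $2s+1$ be its degree, and take $R_2=(x-a)^{2s}$ and $k=2s$. The degrees are consecutive, so $R_1^{(k)}R_2^{(k)}$ is a nonzero multiple of $x-a$. Hence $x\in\mathcal R$, that is, $\G=\F$. Nelson's theorem gives the Markov property.
\end{proof}

\begin{example}
The Wick power $\wk{\phi^n}$, $n\geq1$, is Markov if and only if $n$ is odd. The sum $\wk{\phi^q}+\wk{\phi^{q+1}}$, $q\geq1$, is Markov if and only if $q\geq2$. Indeed, the roots of $x^q(x+1)$, counted with multiplicity, are symmetric only for $q=1$.
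\end{example}

\section{Proof of Theorem~\ref{t:rigid}}\label{s:proof}

Write points of $\R^d$ as $(t,\mathbf x)$. Let $\Pi=\{t=0\}$, let $\G_\pm$ and $\F_\pm$ be the $\sigma$-fields of $\{\pm t>0\}$, and let $J=\E[\,\cdot\,|\,\F(\Pi)]$. In this section $L^2$ spaces are complex. The energy $\omega(p)=(|p|^2+m^2)^{1/2}$, the measure $\nu$, the integrals $I_k$ and the Hamiltonian $\Ham$ are defined in Appendix~\ref{s:app}.

We identify $p\in\R^{d-1}$ with the point $(\omega(p),p)$ of the mass hyperboloid. The connected Lorentz group acts transitively on it, and preserves $\nu$ and the hyperbolic distance $\varrho$. It therefore acts unitarily on $L^2(\F(\Pi))$, by composition in all the variables of each chaos kernel.

The reflection $\Theta$ in $\Pi$ acts trivially on $\F(\Pi)$. By Nelson's theorem,
\begin{equation}\label{e:os}
\E[\overline F\,\Theta F]=\|JF\|_2^2,\qquad F\in L^2(\F_+).
\end{equation}
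In the next three propositions we assume that $\G$ is Markov for half-spaces, and we put
\[
\K=L^2(\G(\Pi)).
\]

\begin{prop}\label{p:inv}
The space $\K$ is the closure of $JL^2(\G_+)$. It is invariant under bounded Borel functions of $\Ham$ and of the total momentum, and under the connected Lorentz group.
\end{prop}

\begin{proof}
Let $Q$ be the projection onto $\K$ and let $F\in L^2(\G_+)$. Since $Q\Theta F=\Theta QF=QF$, the Markov property gives $\E[\overline F\,\Theta F]=\|QF\|_2^2$. Comparing with (\ref{e:os}), and using $Q=QJ$, we get $JF=QF\in\K$.

Conversely, let $F\in\K$ and $s>0$. The translate of $F$ by time $s$ is $\G_+$-measurable, and $J$ maps it to $e^{-s\Ham}F$. Letting $s\to0$ proves the first claim. It also shows that $\K$ is invariant under $e^{-s\Ham}$. By (A3) it is invariant under spatial translations, so the spectral theorem gives the second claim.

The last claim follows from the usual continuation from rotations to boosts. By (A2), it suffices to consider $JF$ with $F\in L^2(\G(V))$, where $\overline V$ is a compact subset of $\{t>0\}$. Write
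\[
p=(\kappa\sinh\lambda,p_\perp),\qquad \omega(p)=\kappa\cosh\lambda,\qquad \kappa=(m^2+|p_\perp|^2)^{1/2}.
\]
Let $W_s$ be the boost that adds $s$ to every rapidity $\lambda$, and let $R_\theta$ be the rotation by $\theta$ in the $(t,x_1)$ plane. Choose $\theta_0>0$ so that $R_\theta\overline V\subset\{t>0\}$ for $|\theta|\leq\theta_0$. Replacing $\lambda$ by $\lambda+i\theta$ turns the function $e_p$ of (\ref{e:J}) into $e_p\circ R_\theta$. Hence the kernels of
\[
\Phi(s+i\theta)=W_sJR_\theta F,\qquad s\in\R,\ |\theta|<\theta_0,
\]
are obtained from those of $JF$ by adding $s+i\theta$ to each rapidity. By (\ref{e:J}) they are holomorphic in $s+i\theta$, locally uniformly in the momenta. Since $\|\Phi\|_2\leq\|F\|_2$, the map $\Phi$ is holomorphic with values in $L^2$. It takes values in $\K$ on the imaginary axis, hence everywhere. Thus $W_s\K\subset\K$. The same holds for boosts in any direction, and these generate the group.
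\end{proof}

Let $\J$ be the closed space of symmetric kernels $B\in L^2(\nu^{\otimes2})$ such that $I_2(B)\in\K$. We first show that it is not trivial, whatever the orders of the chaoses that $\K$ involves.

\begin{prop}\label{p:second}
Suppose that $\K$ contains a non-constant variable, and let $0<\delta<m$. Then $\J$ contains a continuous kernel $A$, supported in $\{\omega(p_1),\omega(p_2)\leq m+\delta\}$, such that
\[
b(p)=A(p,-p)
\]
is non-negative and not identically zero.
\end{prop}

\begin{proof}
By Proposition~\ref{p:inv} and (A2), there is $F\in L^2(\G(V))$, with $\overline V$ compact in $\{t>0\}$, such that $JF$ is not constant. Let $k\geq1$ be the smallest index for which its kernel $f_k$ is nonzero. By (\ref{e:J}), $f_k$ is real analytic, so it does not vanish on any open set.

Let $\chi$ be continuous, positive on $[km,km+\delta)$, and zero at $0$ and on $[km+\delta,\infty)$. The spectrum of $\Ham$ on the $j$th chaos lies in $[jm,\infty)$. Hence
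\[
X=\chi(\Ham)JF=I_k(f),\qquad f=\chi\big(\omega(p_1)+\dots+\omega(p_k)\big)f_k .
\]
The kernel $f$ is continuous, nonzero, and supported where all $\omega(p_i)\leq m+\delta$. Moreover $X\in\K$, and so $|X|^2\in\K$.

By (\ref{e:prod}), $|X|^2$ has components of even orders only. The one of order two is a positive multiple of $I_2(A)$, where $A$ is the symmetrization of
\[
\int f(p_1,q)\,\overline{f(-p_2,q)}\;\nu^{\otimes(k-1)}(\rmd q).
\]
Its energy lies in $[2m,2m+2\delta]$. The constant term has energy zero, and the remaining terms have energy at least $4m$. Applying $\mathbf 1_{(0,4m)}(\Ham)$ shows that $A\in\J$. Finally, $b$ is the even part of $p\mapsto\int|f(p,q)|^2\nu^{\otimes(k-1)}(\rmd q)$.
\end{proof}

\begin{prop}\label{p:all}
If $\K$ contains a non-constant variable, then it contains the whole second chaos of $L^2(\F(\Pi))$.
\end{prop}

\begin{proof}
\emph{Step 1: a product on $\J$.} By Proposition~\ref{p:inv}, $\J$ is Lorentz invariant, and stable under multiplication by bounded functions of $p_1+p_2$ and of $\omega(p_1)+\omega(p_2)$. In particular its compactly supported elements are dense in it. Let $A,B\in\J$ have compact support, and put $X=I_2(A)$ and $Y=I_2(B)$. The variable
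\[
(\Ham X)Y+X(\Ham Y)-\Ham(XY)
\]
belongs to $\K$. In its expansion by (\ref{e:prod}), the terms of order four cancel. In the terms of order two, only the factor $2\omega(q)$ attached to the contracted variable survives. Since $\omega(q)\nu(\rmd q)$ is a multiple of Lebesgue measure, it follows that $\J$ contains
\begin{equation}\label{e:jordan}
(A\circ B)(p_1,p_2)=\int\big[A(p_1,q)B(p_2,-q)+B(p_1,q)A(p_2,-q)\big]\rmd q .
\end{equation}

\emph{Step 2: $\J$ is determined by a support.} Take $A$ and $b$ from Proposition~\ref{p:second}. Let $\eta_\varepsilon$ be a compactly supported smooth approximate identity on $\R^{d-1}$. Then $A_\varepsilon=\eta_\varepsilon(p_1+p_2)A$ belongs to $\J$. Since $A$ is uniformly continuous, for compactly supported $B\in\J$ we have
\[
A_\varepsilon\circ B\longrightarrow\big(b(p_1)+b(p_2)\big)B\quad\text{in }L^2 .
\]
So $\J$ is invariant under multiplication by $b(p_1)+b(p_2)$, and by its Lorentz transforms. It is then invariant under the spectral projections of these operators. These include the indicators of the sets
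\begin{equation}\label{e:sets}
\{(p_1,p_2):\ p_1\in O\text{ or }p_2\in O\},
\end{equation}
where $O$ is any Lorentz image of the non-empty open set $\{b>0\}$.

As $\delta$ is arbitrarily small, such sets $O$ form a base of the topology, from which we extract a countable base. The corresponding sets (\ref{e:sets}) separate unordered pairs, so they generate the symmetric Borel sets. Thus $\J$ is invariant under multiplication by every bounded symmetric function. Consequently it consists of all the symmetric kernels that vanish outside some symmetric set $\Sigma$ of positive measure.

\emph{Step 3: the support is everything.} The set $\Sigma$ is Lorentz invariant up to null sets, and the group is transitive on unordered pairs at a given distance. We may therefore assume that
\[
\Sigma=\{(p_1,p_2):\varrho(p_1,p_2)\in E\},
\]
where $E\subset(0,\infty)$ has positive Lebesgue measure. Let $B$ be the indicator of $\Sigma\cap\{|p_1|,|p_2|\leq R\}$. For $|p_1|,|p_2|<R$, formula (\ref{e:jordan}) gives
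\[
(B\circ B)(p_1,p_2)\geq\int_{|q|\leq R}\mathbf 1_E(\varrho(p_1,q))\,\mathbf 1_E(\varrho(-p_2,q))\,\rmd q .
\]
The right-hand side is continuous in $(p_1,p_2)$, because the Lorentz group acts continuously on $L^2_{\mathrm{loc}}$. At a given point $(p,-p)$ it is positive for large $R$. Since $B\circ B\in\J$, the set $\Sigma$ contains almost all of a neighborhood of $(p,-p)$. Every pair can be brought to this form by moving its midpoint to the origin. Hence $\Sigma$ has full measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
Assume that $\G$ is Markov. If $\K$ contains only constants, then (a) holds. Suppose otherwise, and write $\phi_t(g)=\phi(\delta_t\otimes g)$ for real $g\in C_c^\infty(\R^{d-1})$. Let $S=\{t\in I\}$ be a slab. By Proposition~\ref{p:all} and (A3), the products $\phi_t(g)\phi_t(g')$, $t\in I$, are $\G(S)$-measurable.

We now link the signs at different times. Choose $g_1,g_2,g_3$ so that $Z_t=(\phi_t(g_i))_{i\leq3}$ is a standard Gaussian vector, and let $\epsilon_t$ be the sign of $\phi_t(g_1)$. All the variables $\epsilon_t\phi_t(g)$, $t\in I$, are $\G(S)$-measurable. Since $\E|Z_{t+\tau}-Z_t|^2=O(\tau)$,
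\[
\mathbb P(Z_t\cdot Z_{t+\tau}\leq0)\leq\mathbb P(|Z_t|\leq\tau^{2/5})+\mathbb P(|Z_{t+\tau}-Z_t|\geq\tau^{2/5})=O(\tau^{6/5}).
\]
Outside this event, $\epsilon_t\epsilon_{t+\tau}$ is the sign of $(\epsilon_tZ_t)\cdot(\epsilon_{t+\tau}Z_{t+\tau})$. Multiplying along a regular partition of $[s,t]\subset I$ and letting its mesh tend to zero, we see that $\epsilon_s\epsilon_t$ is $\G(S)$-measurable. So is $\phi_s(g)\phi_t(g')$. Therefore $\F^\ev(S)\subset\G(S)$, and $\F_+^\ev\subset\G_+$.

If $\G_+=\F_+^\ev$, then (b) follows from (A3). If not, $L^2(\G_+)$ contains a nonzero odd variable $F$, obtained by subtracting the even part from a variable that is not even. For $f$ supported in $\{t>0\}$, the product $F\phi(f)$ is even, hence $\G_+$-measurable. So $\phi(f)\mathbf 1_{F\neq0}$ is $\G_+$-measurable. The same holds for the spatial translates of $F$. By ergodicity, countably many translates of $\{F\neq0\}$ cover almost all of the probability space. Hence $\G_+=\F_+$. Proposition~\ref{p:inv}, applied to $\G$ and to $\F$, then gives $\G(\Pi)=\F(\Pi)$, and (c) follows from (A3).

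Conversely, (c) implies $\G(\Pi)=\F(\Pi)$, and Nelson's theorem applies. Under (b), we have $\G(\Pi)=\F^\ev(\Pi)$ and $\G_\pm\subset\F_\pm^\ev$. For bounded $\G_\pm$-measurable $F_\pm$, we have $J(F_+F_-)=JF_+\cdot JF_-$, and both factors are even. This gives (\ref{e:markov}). Under (a), formula (\ref{e:os}) shows that $JF$ is constant for every $F\in L^2(\G_+)$. Then $e^{-s\Ham}F$ is constant for $F\in L^2(\G(\Pi))$ and $s>0$. So $\G(\Pi)$ is trivial, and (\ref{e:markov}) reduces to (a).
\end{proof}

\section{Technical lemmas}\label{s:lemmas}

The first lemma is a consequence of the isomorphism of Brydges, Fr\"ohlich and Spencer \cite{BFS} and Dynkin \cite{Dy}. In planar domains, a much finer description of the signs lost by the square is given in \cite{ALS}.

\begin{lemma}\label{l:dynkin}
In the setting of Section~\ref{s:square}, let $\mu,\mu'\in H^{-1}$ be linearly independent positive measures with compact support in $D$. Then $\psi(\mu)\cdot\psi(\mu')$ is not measurable with respect to $\Psi$.
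\end{lemma}

\begin{proof}
The variable is negative with positive probability, since $(\phi(\mu),\phi(\mu'))$ is a non-degenerate Gaussian vector. It is thus enough to show that its conditional expectation given $\Psi$ is non-negative. By mollification we may replace $\mu,\mu'$ by non-negative $f,g\in C_c^\infty(D)$. By conditioning on all the fields $\wk{\psi_i^2}$, we may assume that $N=1$.

For real $w\in C_c^\infty(D)$, put $G_w=(\mathcal L+iw)^{-1}$ and $k_w=1-iG_ww$. Gaussian integration gives
\[
\E\big[\psi(f)\psi(g)e^{-i\Psi(w)/2}\big]=\Big(\langle f,G_wg\rangle+a^2\langle f,k_w\rangle\langle g,k_w\rangle\Big)\,\E\big[e^{-i\Psi(w)/2}\big].
\]
Let $\xi$ be Brownian motion with generator $\Delta$, killed at rate $m^2$ and on leaving $D$, and let $\zeta$ be its lifetime. By the Feynman--Kac formula,
\[
G_wg(x)=\E_x\int_0^\zeta e^{-i\int_0^tw(\xi_s)\rmd s}g(\xi_t)\,\rmd t,\qquad k_w(x)=\E_x\,e^{-i\int_0^\zeta w(\xi_s)\rmd s}.
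\]
So the expression in parentheses is the Fourier transform, in $w$, of a finite positive measure on occupation measures. Consequently, the image of the signed measure $\psi(f)\psi(g)\,\rmd\mathbb P$ under any vector $(\Psi(w_1),\dots,\Psi(w_n))$ is a positive measure. This proves the claim.
\end{proof}

\begin{lemma}\label{l:product}
Let $d=2$ and let $\G$ be a local factor. Let $\mathcal R$ be the space of real polynomials $R$ such that $\wk{R(\phi)}(f)$ is $\G(U)$-measurable for all open $U$ and all $f\in C_c^\infty(U)$. If $R_1,R_2\in\mathcal R$, then $R_1^{(k)}R_2^{(k)}\in\mathcal R$ for every $k\geq0$.
\end{lemma}

\begin{proof}
Let $\rho\in C_c^\infty(\R^2)$ be a probability density and put $\rho_{\varepsilon,x}=\varepsilon^{-2}\rho((\cdot-x)/\varepsilon)$. For $f\in C_c^\infty(U)$ and small $\varepsilon$, the covariation
\[
T_\varepsilon=\int f(x)\;\wk{R_1(\phi)}(\rho_{\varepsilon,x})\;\wk{R_2(\phi)}(\rho_{\varepsilon,x})\,\rmd x
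\]
belongs to $L^2(\G(U))$. By the product formula,
\[
T_\varepsilon=\sum_{k\geq0}\frac1{k!}\iint\rho(y)\rho(z)\,C(\varepsilon(y-z))^k\,X^k_{\varepsilon y,\varepsilon z}\,\rmd y\,\rmd z,
\]
where the sum is finite and
\[
X^k_{v,w}=\int f(x)\,\wk{R_1^{(k)}(\phi(x+v))\,R_2^{(k)}(\phi(x+w))}\,\rmd x .
\]

We claim that $\|X^k_{v,w}-X^k_{0,0}\|_2^2=O(|v|+|w|)$. Consider a monomial of total degree $n\geq1$, and put $\tilde f(x)=\int f(x+y)f(y)\rmd y$. Each of the covariances obtained by expanding the square is a sum of $n!$ integrals
\[
\int\tilde f(x)\prod_{l=1}^nC(x+v_l)\,\rmd x,\qquad |v_l|\leq|v|+|w| .
\]
By H\"older's inequality, such an integral differs from $\int\tilde fC^n$ by at most
\[
n\,\|\tilde f\|_{3n}\,\|C\|_{3n}^{n-1}\,\|\nabla C\|_{3/2}\,(|v|+|w|).
\]
These norms are finite in the plane, and the claim follows.

Put $c_k(\varepsilon)=\iint\rho(y)\rho(z)C(\varepsilon(y-z))^k\rmd y\,\rmd z$, so that $c_k(\varepsilon)\sim(|\log\varepsilon|/2\pi)^k$ as $\varepsilon\to0$. By the claim,
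\[
T_\varepsilon-\sum_k\frac{c_k(\varepsilon)}{k!}X^k_{0,0}\longrightarrow0\quad\text{in }L^2 .
\]
Let $Y_k$ be the projection of $X_{0,0}^k$ on the orthogonal complement of $L^2(\G(U))$. Then $\sum_kc_k(\varepsilon)Y_k/k!\to0$. The $c_k$ have distinct orders of growth and none tends to zero, so every $Y_k$ vanishes. Since $X^k_{0,0}=\wk{(R_1^{(k)}R_2^{(k)})(\phi)}(f)$, the lemma is proved.
\end{proof}

The last lemma is in the spirit of \cite{Ep} and \cite{DK}. We include a proof for the form that we need.

\begin{lemma}\label{l:structure}
Let $\Psi$ be a local field and $n\geq2$. The component of $\Psi(f)$ in the $n$th chaos is zero if $d\geq4$, or if $d=3$ and $n\geq3$. In the other cases it equals $\wk{\phi^n}(D_nf)$ for a differential operator $D_n$ with constant coefficients.
\end{lemma}

\begin{proof}
The kernel $u_n(f)\in(H^{-1})^{\otimes n}$ of this component is supported in $(\operatorname{supp}f)^n$. The Schwartz kernel of $f\mapsto u_n(f)$ is therefore supported on the diagonal of $(\R^d)^{n+1}$. Being translation invariant, it is a finite combination of derivatives of Dirac masses in the difference variables. Thus
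\[
\widehat{u_n(f)}(\xi_1,\dots,\xi_n)=M(\xi_1,\dots,\xi_n)\,\widehat f(\xi_1+\dots+\xi_n)
\]
for a symmetric polynomial $M$. This function is square integrable against $\prod_i(|\xi_i|^2+m^2)^{-1}$, and $\widehat f\neq0$ almost everywhere when $f\neq0$. By Fubini's theorem, for almost all $\eta,\xi_3,\dots,\xi_n$, the polynomial
\[
\xi\longmapsto M(\xi,\eta-\xi,\xi_3,\dots,\xi_n)
\]
is square integrable against $(1+|\xi|)^{-4}\rmd\xi$. It is therefore constant, and it is zero if $d\geq4$. By symmetry, $M$ depends only on $\xi_1+\dots+\xi_n$, which gives the stated form. If $d=3$, the threefold convolution of $(|\xi|^2+m^2)^{-1}$ is identically infinite, so $M=0$ for $n\geq3$.
\end{proof}

\appendix
\section{Chaos expansion of the time-zero field}\label{s:app}

The following facts can be found in \cite{Si} and \cite{Ja}. On $\R^{d-1}$, put
\[
\omega(p)=(|p|^2+m^2)^{1/2},\qquad \nu(\rmd p)=\frac{\rmd p}{2(2\pi)^{d-1}\omega(p)} .
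\]
Every element of $L^2(\F(\Pi))$ has a unique expansion $\sum_kI_k(f_k)$, with $f_k\in L^2(\nu^{\otimes k})$ symmetric and $\|I_k(f_k)\|_2^2=k!\|f_k\|^2$. Here $\phi(\delta_0\otimes g)=I_1(\widehat g)$, and the complex conjugate of $I_k(f)$ has kernel $\overline{f(-\,\cdot\,)}$. Elements of a fixed chaos have moments of all orders, and
\begin{equation}\label{e:prod}
I_k(f)I_l(g)=\sum_{r=0}^{k\wedge l}r!\binom kr\binom lr I_{k+l-2r}(f\,\widetilde\otimes_r\,g),
\end{equation}
where $f\,\widetilde\otimes_r\,g$ is the symmetrization of $\int f(\cdot,q)\,g(\cdot,-q)\,\nu^{\otimes r}(\rmd q)$.

The Hamiltonian $\Ham$ multiplies $f_k$ by $\omega(p_1)+\dots+\omega(p_k)$. The total momentum, which generates spatial translations, multiplies it by $p_1+\dots+p_k$. Translating by time $s\geq0$ and then applying $J$ acts on $L^2(\F(\Pi))$ as $e^{-s\Ham}$.

Finally, let $\overline V$ be compact in $\{t>0\}$ and let $F\in L^2(\F(V))$. The space-time chaos kernels $u_k\in(H^{-1})^{\otimes k}$ of $F$ are distributions supported in $\overline V^k$, and the kernels of $JF$ are
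\begin{equation}\label{e:J}
f_k(p_1,\dots,p_k)=\langle u_k,e_{p_1}\otimes\dots\otimes e_{p_k}\rangle,\qquad e_p(t,\mathbf x)=e^{-t\omega(p)-ip\cdot\mathbf x}.
\end{equation}

\end{document}
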